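# Conformal Field Theory and the BCS Ground State away from the Critical Level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sierra obtained the exact eigenstates of the reduced BCS model from a perturbed $SU(2)_k$-WZW model in the singular limit $k\to-2$. We prove that for the ground state of a large superconducting system this limit is not needed. With a suitable contour, the Coulomb gas wave function at any fixed level $k>-2$ converges in norm to Richardson's ground state as the number $\Omega$ of energy levels grows. Their fidelity obeys $1-F\le C(k+2)^2/\Omega$. The scale $k\sim\sqrt\Omega$ is sharp, and we compute the Gaussian crossover that occurs there. For equally spaced levels $-\ln F$ is asymptotic to $(k+2)^2d/\Delta$ times an explicit function of the coupling.

## I) Introduction

The reduced BCS Hamiltonian describes the pairing of electrons in discrete energy levels, and was solved by Richardson [1]. Sierra [2] related this solution to conformal field theory (CFT). He introduced a Coulomb gas integral for a perturbed $SU(2)_k$-WZW model, with background charge $\alpha_0$ given by $2\alpha_0^2=1/(k+2)$. When $\alpha_0\to\infty$ the screening charges freeze at a saddle point, and the integral reduces to Richardson's wave function. He conjectured that finite $\alpha_0$ may describe superconductors beyond mean field theory.

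Bethe vectors arise in the same way from general solutions of the Knizhnik-Zamolodchikov equations [3], and they can also be constructed directly at the critical level [4]. For the BCS model this picture was developed in [5,6]. All these works obtain eigenstates at $k=-2$, or as $k\to-2$ in a system of fixed size. At finite level the integral obeys an evolution equation in the inverse coupling [7]. For imaginary $k+2$ this equation solves a time dependent BCS model [8], whose late time state was found in the bulk limit in [9]. Related integrals were used in [10] to compute the bulk ground state energy. To our knowledge, no estimate uniform in the system size has been given for the distance between the CFT state and an exact eigenstate.

Our aim is to find this distance for the ground state. The small parameter turns out to be $(k+2)/\sqrt\Omega$, so that $\alpha_0$ may stay fixed, or even tend to zero. We treat the evolution equation as a slow ramp in imaginary time. For general ramps of this kind, adiabatic perturbation theory predicts a log-fidelity proportional to the volume times the squared velocity [11]. We prove such a law for the BCS model, including the regime where $1-F$ is of order one, and we evaluate its coefficient.

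Section II reviews the model and its Coulomb gas wave function, and section III states the results. Section IV contains estimates on the BCS ground state that are uniform in $\Omega$. Section V completes the proofs, section VI treats equally spaced levels, and section VII lists some open problems.

## II) Review of the BCS model and of its Coulomb gas wave function

### The Hamiltonian

Let $b_j,b_j^\dagger$ be hard-core bosons and $n_j=b_j^\dagger b_j$. For a real vector $f=(f_1,\dots,f_\Omega)$ put $n(f)=\sum f_jn_j$, $B(f)=\sum f_jb_j$ and $B=B(1)$. Products of such vectors are taken componentwise. The Hamiltonian is

$$H=\sum_{j=1}^\Omega z_jn_j-G\,B^\dagger B,\qquad z_j=2\varepsilon_j,\quad G>0. \tag{1}$$

The levels $\varepsilon_j$ are real and need not be distinct. We work with $N$ pairs, $0<N<\Omega$, in the basis $|S\rangle$ labelled by the set $S$ of occupied levels. By the Perron-Frobenius theorem the normalized ground state $\psi$ is unique and has positive components.

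Richardson's states $|u\rangle=\prod_{a=1}^N\sum_j(z_j-u_a)^{-1}b_j^\dagger|{\rm vac}\rangle$ satisfy, for arbitrary distinct $u_a$ [1,3],

$$\Big(H-\sum_au_a\Big)|u\rangle=\sum_a\Big[1-\sum_j\frac G{z_j-u_a}+\sum_{b\ne a}\frac{2G}{u_b-u_a}\Big]B^\dagger|u\setminus u_a\rangle. \tag{2}$$

They are eigenstates when the brackets vanish.

The mean field gap $\Delta$ and chemical potential $\mu$ are defined by

$$\sum_j\frac G{2E_j}=1,\qquad\sum_jv_j^2=N, \tag{3}$$

where $\xi_j=\varepsilon_j-\mu$, $E_j=(\xi_j^2+\Delta^2)^{1/2}$ and $v_j^2=\frac12(1-\xi_j/E_j)$. The first equation makes $\overline f=\sum_jGf_j/2E_j$ an average. We give vectors the scalar product $\overline{ff'}$. On vectors with $\overline h=0$ we define the symmetric operators

$$\Xi h=\xi h-\overline{\xi h},\qquad R=4(\Delta^2+\Xi^2), \tag{4}$$

and we write $\xi^\perp=\xi-\overline\xi$. The eigenvalues of $R^{1/2}$ are the familiar frequencies of the random phase approximation [12].

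### The Coulomb gas wave function

Put $\theta=2\alpha_0^2=1/(k+2)>0$. Up to a scalar, the wave function of [2] is

$$\Psi=\int d^Nu\,W(u)\,|u\rangle,\qquad W=\prod_{a<b}(u_a-u_b)^{2\theta}\prod_{j,a}(z_j-u_a)^{-\theta}\prod_ae^{-\theta u_a/G}. \tag{5}$$

The choice of contours is part of our statement, and differs from the one suggested in [2]. We place all the screening charges, in order, on one parabola enclosing all the levels:

$$u_a=u_*+y_a^2+iy_a,\qquad y_1>\dots>y_N,\qquad u_*<\min_jz_j.$$

All powers take their principal values, and the integral converges absolutely.

Let $t=1/G$. The bracket in (2) equals $-\partial_{u_a}\ln W/(\theta t)$, and $W$ vanishes when two charges meet. Hence the right side of (2) integrates to zero against $W$, which gives the known equation [7,8]

$$(k+2)\,\partial_t\Psi=-H\Psi. \tag{6}$$

To find its initial condition we rescale $u_a\to u_a/t$ and move the contour back by Cauchy's theorem. Then $\Psi$ is $t^{\theta N(\Omega-N+1)}$ times a power series in $t$, with constant term $N!\,I(\theta\Omega+1)\sum_S|S\rangle$. Here

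$$I(\alpha)=\int d^Nu\prod_{a<b}(u_a-u_b)^{2\theta}\prod_a(-u_a)^{-\alpha}e^{-\theta u_a}\;\propto\;\theta^{N\alpha}\prod_{j=0}^{N-1}\frac{\Gamma(1+(j+1)\theta)}{\Gamma(\alpha-j\theta)},$$

with a nonzero constant of proportionality. For large $\alpha$ one straightens the parabola, and this formula is a limit of the Cauchy form of Selberg's integral [13]. It extends to all $\alpha$ because both sides are entire. In particular $I(\theta\Omega+1)\ne0$.

Thus the direction of $\Psi$ tends to the uniform vector as $t\to0$. Since $N(\Omega-N+1)$ is the largest eigenvalue of $B^\dagger B$, eq. (6) determines the higher terms of the series by a real recursion. We may therefore take $\Psi$ to be real.

## III) The BCS/CFT correspondence at finite level

We assume that (3) has a solution with

$$\max_j|\xi_j|\le\Lambda\,G\Omega,\qquad\Delta\ge G\Omega/\Lambda, \tag{7}$$

for some constant $\Lambda$. This is the usual superconducting regime, in which the gap, the bandwidth and $G\Omega$ are comparable. Nothing else is assumed about the levels. The fidelity is $F=\langle\psi,\Psi\rangle^2/\|\Psi\|^2$.

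**Theorem 1.** *There is a constant $C$, depending only on $\Lambda$, such that for all $\Omega$ and all $k>-2$*

$$1-F\le C\,\frac{(k+2)^2}\Omega. \tag{8}$$

**Theorem 2.** *Fix $M>0$, and let $0<k+2\le M\sqrt\Omega$ with $\Omega\ge\Omega_0(\Lambda,M)$. Then*

$$-\ln F=\frac{(k+2)^2}\Omega\Big(\chi+O(\Omega^{-1/4})\Big),\qquad\chi=\frac{G\Omega\Delta^2}8\;\overline{\xi^\perp(\Delta^2+\Xi^2)^{-5/2}\xi^\perp}. \tag{9}$$

*Moreover, with $\eta=(k+2)/\Omega$ and $h=2G\Omega\,R^{-1}\xi^\perp$, the angle between $e^{-\eta\,n(h)}\Psi$ and $\psi$ is $O(\eta)$. The implied constants depend only on $\Lambda$ and $M$.*

Several comments are in order.

- At fixed $\Omega$, eq. (8) recovers the limit $k\to-2$ of [2] for the ground state. It requires no assumption on the saddle point.

- At fixed $k$, for instance a positive integer, $\Psi$ converges to $\psi$ as $\Omega\to\infty$. The expectation values of any bounded operator $O$ in the two states differ by at most $C\|O\|(k+2)/\sqrt\Omega$. For this contour, a finite $\alpha_0$ therefore gives no bulk state other than the BCS ground state, contrary to the possibility raised in [2].

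- By (7), $\chi$ is bounded below by a positive constant times the variance of the numbers $\varepsilon_j/G\Omega$. If this variance stays away from zero, the range $k+2=o(\sqrt\Omega)$ cannot be enlarged. When $(k+2)/\sqrt\Omega\to\beta$ we have $F=e^{-\chi\beta^2}+o(1)$.

- The last part of Theorem 2 identifies the leading error as a rescaling of the pair amplitude of each level. Removing it improves the angle from $O((k+2)/\sqrt\Omega)$ to $O((k+2)/\Omega)$.

## IV) Uniform estimates for the BCS ground state

### Notation

We use units with $G\Omega=1$. Put $t=s/G$ with $0<s\le1$, and let a dot denote $s\,d/ds$. Up to a scalar, which only affects the normalization, eq. (6) reads

$$\eta\dot\Psi=-K\Psi,\qquad K=2n(\xi)-B^\dagger B/\Omega. \tag{10}$$

From now on $\xi_j=s\varepsilon_j-\mu(s)$, where $\mu(s)$ and $\Delta(s)$ solve (3) for the levels $s\varepsilon_j$.

Let $a_1$ and $a_2$ be the mean and the variance of $\xi_j$ with weights proportional to $E_j^{-3}$. Differentiating (3) gives a nonsingular linear system, whose solution is

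$$\dot\Delta=-\frac{\Delta\,a_2}{\Delta^2+a_1^2},\qquad\dot\xi_j=\xi_j-a_1+a_1\frac{\dot\Delta}\Delta. \tag{11}$$

So $\Delta$ grows as $s$ decreases. The gap equation gives $\min_jE_j\le\frac12$, whence $\Delta\le\frac12$ and $|\xi_j|\le2\Lambda+\frac12$. The solution thus extends to all $s\in(0,1]$.

The letters $C$ and $c$ denote positive constants independent of $\Omega$ and $s$. A vector $f$ is *bounded* if $\max|f_j|\le C$. The vectors $x_j=(E_j-\xi_j)/\Delta$ and $1/x_j=(E_j+\xi_j)/\Delta$ are bounded, and $c\Omega\le N\le(1-c)\Omega$.

Let $\psi=\psi(s)$ be the ground state of $K$ and $\mathcal E_0$ its energy. We write

$$\hat K=K-\mathcal E_0,\qquad P=1-|\psi\rangle\langle\psi|,\qquad\|\phi\|_\pm=\|(\hat K+1)^{\pm1/2}\phi\|,$$

$$Y_f=\sum_jf_j(n_j-v_j^2),\qquad\mathcal E_{\rm mf}=2\sum_j\xi_jv_j^2-\Omega\Delta^2.$$

On $N$-pair states $Y_1=0$. The symbol $O_+(\kappa)$ denotes an operator $V$ with $|\langle\phi,V\phi'\rangle|\le C\kappa\|\phi\|_+\|\phi'\|_+$.

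The normalized projected BCS state is $\Phi_S\propto\prod_{j\in S}x_j$, and $\nu=\Phi^2$ is a probability measure on the sets $S$. Two sets form an *edge* if they differ by moving one pair, and $\nabla r$ is the difference of a function $r(S)$ along an edge. If a real symmetric matrix $O$ has off-diagonal entries only on edges, then

$$\langle r\Phi,O\,r'\Phi\rangle=\sum_Srr'\,\Phi_S(O\Phi)_S-\sum_{\rm edges}O_{SS'}\Phi_S\Phi_{S'}\nabla r\nabla r'. \tag{12}$$

The same identity holds with $\psi$ in place of $\Phi$. We put $\mathcal D(r)=\Omega^{-1}\sum_{\rm edges}\Phi_S\Phi_{S'}(\nabla r)^2$.

### The projected BCS state

**Lemma 1.** *For every function $r$, both ${\rm Ent}_\nu(r^2)$ and ${\rm Var}_\nu(r)$ are at most $C\mathcal D(r)$. For bounded $f$, $\mathbb E_\nu Y_f^2\le C\Omega$.*

Here ${\rm Ent}(r^2)=\mathbb E\,r^2\ln(r^2/\mathbb E\,r^2)$.

*Proof.* We use two published results.

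(a) Suppose the generating polynomial of $\nu$ is strongly log-concave. Then replacing $S$ by a uniformly random $m$-element subset of $S$ multiplies the relative entropy with respect to $\nu$ by at most $m/N$ [14]. This applies here, because the polynomial is an elementary symmetric polynomial in rescaled variables.

(b) For the uniform measure on the $m$-subsets of an $n$-set [15],

$${\rm Ent}(r^2)\le\frac Cn\ln\frac{n^2}{m(n-m)}\;\mathbb E\sum_{a\in S,\,b\notin S}\big(r(S-a+b)-r(S)\big)^2.$$

We connect them by a random thinning of the kind used in [16]. Put each $j\in S$ into a set $S_0$ independently, with probability $q_j=1-\min_ix_i^2/x_j^2$. Let $q=\max q_j\le1-c$.

One can produce $S_0$ by first keeping each element with probability $q$ and then discarding more. By (a) and the monotonicity of relative entropy, $S_0$ retains at most a fraction $q$ of the entropy. The chain rule then gives

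$$(1-q)\,{\rm Ent}_\nu(r^2)\le\mathbb E\,{\rm Ent}_{\nu(\cdot|S_0)}(r^2).$$

Since $x_j^2(1-q_j)$ does not depend on $j$, the set $S\setminus S_0$ is uniformly distributed given $S_0$. We apply (b) with $m=N-|S_0|$ and $n-m=\Omega-N\ge c\Omega$. Its prefactor is at most $C/m$.

Given $S$ and an element $a\in S\setminus S_0$, the number $m-1$ dominates a binomial variable with parameters $N-1$ and $1-q$. The conditional mean of $1/m$ is therefore at most $1/(N(1-q))$. As $\Phi_{S'}/\Phi_S$ is bounded above and below on edges, this proves the entropy bound. Linearizing it around $r=1$ gives the variance bound.

In particular ${\rm Var}_\nu Y_f\le C\Omega$. To bound the mean, note that $\nu$ is the law of independent variables $n_j$ with means $v_j^2$, conditioned on their sum $N'$ being $N$. By Newton's inequalities each conditional mean of $n_j$ increases with the value of the sum. Hence $\sum_j|\mathbb E_\nu n_j-v_j^2|\le\mathbb E|N'-N|\le\sqrt\Omega$. ∎

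### The energy controls the fluctuations

For bounded $f,f'$ define

$$T(f,f')=\frac{B(f)^\dagger B(f')+B(f')^\dagger B(f)}{2\Omega}.$$

**Lemma 2.** *The energies $\mathcal E_0$ and $\langle\Phi,K\Phi\rangle$ both equal $\mathcal E_{\rm mf}+O(1)$. For bounded $f,f'$ and all $N$-pair states $\phi$,*

$$\|Y_f\phi\|^2\le C\Omega\|\phi\|_+^2,\qquad\mathcal D(\phi/\Phi)\le C\|\phi\|_+^2, \tag{13}$$

$$T(f,f')=\Omega\Delta^2\,\overline f\;\overline{f'}+\overline{f'}\,Y_{\xi f}+\overline f\,Y_{\xi f'}+O_+(1). \tag{14}$$

*Proof.* We localize the pair field on the scale $\sqrt\Omega$, as Hainzl and Panza did for the grand canonical energy [17]. For a Hermitian operator $Q$ let $\gamma_\alpha(Q)=(\pi\Omega)^{-1/4}e^{-(Q-\alpha)^2/2\Omega}$. Then $\gamma_\alpha^2$ is a normal density in $\alpha$, with mean $Q$ and variance $\Omega/2$. Also $\int\gamma_\alpha O\gamma_\alpha\,d\alpha$ is the average of $e^{iyQ}Oe^{-iyQ}$ over a centered normal $y$ of variance $1/2\Omega$. Therefore

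$$\Big\|\int\gamma_\alpha O\gamma_\alpha\,d\alpha-O\Big\|\le\frac{\|[Q,[Q,O]]\|}{4\Omega}. \tag{15}$$

For the moment we allow all pair numbers. Let $S_x$ and $S_y$ be the Hermitian and anti-Hermitian parts of $B=S_x+iS_y$, so that $B^\dagger B\le S_x^2+S_y^2+\Omega/2$. Take $|f_j|\le1$ and real $\lambda,\alpha_1,\alpha_2$, and complete the squares in $S_x-\alpha_1$ and $S_y-\alpha_2$. What remains of $K-2\lambda Y_f$ is a one-body operator. Its lowest eigenvalue is

$$\sum_j\Big(\xi_j'-\sqrt{\xi_j'^2+|\alpha|^2/\Omega^2}\Big)+\frac{|\alpha|^2}\Omega+2\lambda\sum_jf_jv_j^2,\qquad\xi'=\xi-\lambda f.$$

In the $j$-th term use $\sqrt y\le(y+E_j^2)/2E_j$. The gap equation cancels $|\alpha|^2$, and we find

$$K-2\lambda Y_f\ge\mathcal E_{\rm mf}-\lambda^2\Omega-\tfrac12-\frac{(S_x-\alpha_1)^2+(S_y-\alpha_2)^2}\Omega.$$

Evaluate this on $\gamma_{\alpha_2}(S_y)\gamma_{\alpha_1}(S_x)\phi$, for a unit vector $\phi$, and integrate over $\alpha$. By (15) the left side changes by $O(1+|\lambda|)$. The term $(S_y-\alpha_2)^2$ integrates to $\Omega/2$. The term $(S_x-\alpha_1)^2$ integrates to $O(\Omega)$, again by (15), because $|\alpha_1|$ has mean $O(\Omega)$. Thus

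$$K-2\lambda Y_f\ge\mathcal E_{\rm mf}-C_1(1+\lambda^2\Omega).$$

Now evaluate this on $\gamma_\alpha(Y_f)\phi$ with $\lambda=\alpha/C_1\Omega$, and integrate over $\alpha$. Using (15) once more,

$$K\ge\mathcal E_{\rm mf}+\frac{Y_f^2}{C_1\Omega}-C. \tag{16}$$

We return to $N$ pairs. We have

$$\sum_{a\in S}\frac{f_a}{x_a}=\Omega\Delta\overline f+Y_{f/x},\qquad\sum_{b\notin S}f_bx_b=\Omega\Delta\overline f-Y_{fx}.$$

The ratio $(B(f)^\dagger B(f')\Phi)_S/\Phi_S$ is the product of the first sum for $f$ and the second sum for $f'$, plus $n(ff')$. Since $1/x-x=2\xi/\Delta$, it follows that

$$\frac{T(f,f')\Phi}\Phi=\Omega\Delta^2\overline f\;\overline{f'}+\overline{f'}Y_{\xi f}+\overline fY_{\xi f'}-\frac{Y_{f/x}Y_{f'x}+Y_{f'/x}Y_{fx}}{2\Omega}+O(1). \tag{17}$$

In particular $K\Phi/\Phi=\mathcal E_{\rm mf}+Y_xY_{1/x}/\Omega+O(1)$. Lemma 1 then gives $\langle\Phi,K\Phi\rangle\le\mathcal E_{\rm mf}+C$. Together with (16), this proves the energy estimates and the first bound in (13).

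Eq. (12) with $O=K$ now gives the second bound in (13). Finally we use (12) with $O=T(f,f')$, whose off-diagonal entries are $O(1/\Omega)$. By (13), both the edge sum and the quadratic term in (17) are $O_+(1)$. This proves (14). ∎

### The spectral gap

**Lemma 3.** $\hat K\ge cP$.

*Proof.* We adapt an argument of Aida for Schrödinger operators [18]. First let $\phi\ge0$ be a unit vector with $\|\phi\|_+^2\le2$. The set $\{\phi/\Phi\ge\frac12\}$ has $\phi^2$-measure at least $\frac34$. By Lemmas 1 and 2 the relative entropy of $\phi^2$ with respect to $\nu$ is at most $C$. Hence

$$\nu\{\phi/\Phi\ge\tfrac12\}\ge c_0>0. \tag{18}$$

Put $w=\ln(\psi/\Phi)$. Averaging the equation $K\psi/\psi=\mathcal E_0$ over $\nu$ gives

$$C\ge\langle\Phi,K\Phi\rangle-\mathcal E_0=\frac1\Omega\sum_{\rm edges}\Phi_S\Phi_{S'}(2\cosh\nabla w-2)\ge\mathcal D(w).$$

So ${\rm Var}_\nu w\le C$. The mean of $w$ is at most $0$ by Jensen's inequality, and at least $-C$ by (18) applied to $\psi$. Consequently $\nu\{|w|>L\}\le C/L^2$.

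Let $\gamma$ be the gap, and suppose $\gamma\le1$. Let $\phi_\pm$ be the normalized positive and negative parts of a first excited state. The off-diagonal entries of $K$ are nonpositive, so $\langle\phi_\pm,\hat K\phi_\pm\rangle\le\gamma$. Define

$$r=\min(1,\,2e^L\phi_+/\psi)\;\omega(w),$$

where $\omega$ is $0$ below $-2L$, is $1$ above $-L$, and is linear in between.

By (18), for large $L$ we have $r=1$ on a set of $\nu$-measure at least $c_0/2$. Also $r=0$ on a set of measure at least $c_0$. Hence ${\rm Var}_\nu r\ge c_0^2/2$.

On an edge with $w>-2L$ at both ends, $\Phi_S\Phi_{S'}\le e^{4L}\psi_S\psi_{S'}$. On every other edge, $|\nabla r|\le|\nabla w|/L$. Using (12) for $\psi$, and Lemma 1,

$$\frac{c_0^2}2\le C\mathcal D(r)\le C\Big(8e^{6L}\gamma+\frac{2\mathcal D(w)}{L^2}\Big).$$

Fixing $L$ large enough gives $\gamma\ge c$. ∎

### The random phase approximation

**Lemma 4.** *Let $h$ be bounded, with $\overline h=0$. Then $R^{-1/2}h$ is bounded and, with errors measured in norm,*

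$$\hat KY_h\psi=\hat K^{-1}PY_{Rh}\psi+O(1),\qquad\hat KY_{R^{-1/2}h}\psi=PY_h\psi+O(1). \tag{19}$$

*Proof.* Let $m(h)=\sum h_j(1-2n_j)=2\Omega\overline{\xi h}-2Y_h$. The commutation relations give

$$[K,Y_h]=\frac{B(h)^\dagger B-B^\dagger B(h)}\Omega,\qquad[K,B(h)]=-2B(\xi h)+\frac{m(h)B}\Omega.$$

Hence, on $N$-pair states,

$$[K,[K,Y_h]]=4T(\xi h,1)-4T(h,\xi)+\frac{2(\Omega-2N+2)}\Omega T(h,1)-\frac2{\Omega^2}B^\dagger m(h)B.$$

We apply this to $\psi$. We discard multiples of $\psi$, and vectors whose norm $\|\cdot\|_-$ is $O(1)$.

Since $\Omega-2N=2\Omega\overline\xi$, eq. (14) shows that the second and third terms cancel. The first term gives $4Y_{\xi^2h}+4\overline{\xi h}\,Y_\xi$. Up to an operator of norm $O(1)$, the last term is

$$-4\overline{\xi h}\,T(1,1)+\frac4\Omega Y_hT(1,1).$$

Now $T(1,1)\psi=(2n(\xi)-\mathcal E_0)\psi=(\Omega\Delta^2+2Y_\xi+O(1))\psi$, and $Y_hY_\xi/\Omega=O_+(1)$ by (13). So the last term gives $-8\overline{\xi h}\,Y_\xi+4\Delta^2Y_h$.

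The total is $4Y_{E^2h}-4\overline{\xi h}\,Y_\xi$. This equals $Y_{Rh}$, because $Y_1=0$. Applying $P$ removes the multiples of $\psi$, and leaves

$$\hat K^2Y_h\psi=PY_{Rh}\psi+e,\qquad\|e\|_-\le C\max_j|h_j|. \tag{20}$$

Lemma 3 now gives the first formula in (19).

For the second, let $h^y=(R+y^2)^{-1}h$ with $y\ge0$. As $R\ge4\Delta^2$, we have $\overline{(h^y)^2}\le C$. The equation defining $h^y$ then reads $(4E_j^2+y^2)h^y_j=h_j+O(1)$. Hence $\max|h_j^y|\le C/(1+y^2)$, and $R^{-1/2}h=\frac2\pi\int_0^\infty h^y\,dy$ is bounded. By (20),

$$(\hat K^2+y^2)PY_{h^y}\psi=PY_h\psi+e_y,\qquad\|e_y\|_-\le\frac C{1+y^2}.$$

Apply $\frac2\pi\hat K(\hat K^2+y^2)^{-1}$ and integrate over $y$. The error integrates to $O(1)$ by Lemma 3. ∎

## V) Proof of the correspondence

### A stability estimate

**Lemma 5.** *Suppose that, up to a scalar term,*

$$\eta\dot{\tilde\Psi}=-(\hat K+A+V)\tilde\Psi,$$

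*where $A$ is real antisymmetric and $V=O_+(\kappa)$ is real symmetric. Suppose that $\rho=A\psi+\eta\dot\psi$ has norm at most $C\kappa$, and that the angle between $\tilde\Psi$ and $\psi$ tends to zero as $s\to0$. If $\kappa$ is small enough, then for all $s\le1$*

$$\tilde\Psi\propto\psi+\delta,\qquad\delta\perp\psi,\qquad\|\delta\|\le C'\kappa.$$

*Proof.* The vector $\psi+\delta$ obeys the same equation with a scalar $\lambda$ subtracted from the generator. The condition $\delta\perp\psi$ fixes

$$\lambda=\langle\psi,V(\psi+\delta)\rangle-\langle\rho,\delta\rangle. \tag{21}$$

Therefore

$$\frac\eta2\,s\frac d{ds}\|\delta\|^2=-\langle\delta,(\hat K+V)\delta\rangle+\lambda\|\delta\|^2-\langle\delta,\rho+V\psi\rangle.$$

While $\|\delta\|\le1$, Lemma 3 bounds the right side by $-(c-C\kappa)\|\delta\|_+^2+C\kappa\|\delta\|_+$. For small $\kappa$ this is negative whenever $\|\delta\|\ge C'\kappa$. Since $\delta\to0$ as $s\to0$, its norm can never cross that value. ∎

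### Proof of Theorem 1

By (11), $\dot K=2Y_\xi$ plus a scalar. Hence

$$\dot\psi=-2\hat K^{-1}PY_\xi\psi, \tag{22}$$

and $\|\dot\psi\|\le C\sqrt\Omega$ by Lemmas 2 and 3. As $s\to0$, both $\psi$ and the direction of $\Psi$ tend to the uniform vector.

Apply Lemma 5 to (10) with $A=V=0$ and $\kappa=\eta\sqrt\Omega$. If $\kappa$ is small, it gives $1-F\le\|\delta\|^2\le C\eta^2\Omega$. Otherwise (8) is trivial. ∎

### Removal of the leading error

We turn to Theorem 2, and allow constants to depend on $M$. Put $\beta=\eta\sqrt\Omega\le M$. Solving $Rh=2\xi^\perp$ gives

$$h_j=\frac{\xi_j-a_1}{2E_j^2\,(\Delta^2+a_1^2)\,\overline{E^{-2}}}.$$

So $h$ and $\dot h$ are bounded, and $h\to0$ as $s\to0$.

Let $X=\eta Y_h$ and $\tilde\Psi=e^{-X}\Psi$. The generator for $\tilde\Psi$ is $e^{-X}Ke^X+\eta\dot X$, where

$$e^{-X}Ke^X=2n(\xi)-B(e^{-\eta h})^\dagger B(e^{\eta h})/\Omega.$$

Expanding in $\eta$, with remainders measured in norm, its antisymmetric part is

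$$A=\eta[K,Y_h]+O(\eta^3\Omega).$$

Its symmetric part is

$$K+\eta^2\big(T(h,h)-T(h^2,1)\big)+O(\eta^4\Omega).$$

Also $\eta\dot X=\eta^2Y_{\dot h}$ plus a scalar of order $\eta^2\Omega$. We remove $\mathcal E_0$ and further scalars of size $O(1)$. By (13) and (14), the symmetric part of the generator then becomes $\hat K+V$, with $V=O_+(\eta^2\sqrt\Omega)=O_+(\eta)$ and $\|V\|\le C$.

By (19) and (22), $[K,Y_h]\psi=-\dot\psi+O(1)$. Hence $\|A\psi+\eta\dot\psi\|\le C\eta$. The rescaling thus supplies a counterdiabatic term in the sense of [19]. For large $\Omega$, Lemma 5 with $\kappa=\eta$ gives

$$\Psi\propto e^X(\psi+\delta),\qquad\|\delta\|\le C\eta. \tag{23}$$

This is the last assertion of Theorem 2.

### Exponential moments

Write $X=\beta U$ with $U=Y_h/\sqrt\Omega$. We claim that for $|\ell|\le4M$

$$\|e^{\ell U}\psi\|_+\le C,\qquad\|e^{\ell U}(\psi+\delta)\|\le C. \tag{24}$$

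Conjugation by $e^{\ell U}$ or by $e^{\ell U-X}$ multiplies the symmetric part of each off-diagonal entry of $K$ by $1+O(1/\Omega)$. It therefore changes the symmetric part of $K$ by $O(1)$ in norm. Moreover $\hat K\ge cU^2-1$ by (13), and $e^{2\ell U}(C+1-cU^2)$ is bounded above by a constant.

For $\phi=e^{\ell U}\psi$ we have $e^{\ell U}\hat Ke^{-\ell U}\phi=0$. So $\langle\phi,\hat K\phi\rangle\le C\|\phi\|^2$, and

$$0\le\langle\phi,(C-cU^2)\phi\rangle\le C'-\|\phi\|^2.$$

This proves the first bound.

For $\phi=e^{\ell U}(\psi+\delta)$, the additional terms $\eta\dot X$, $\eta\ell\dot U$ and the scalar (21) all have norm $O(1)$. Hence

$$\frac\eta2\,s\frac d{ds}\|\phi\|^2\le\langle\phi,(C-cU^2)\phi\rangle\le C'-\|\phi\|^2.$$

Since $\|\phi\|\to1$ as $s\to0$, the second bound follows.

Now put $\vartheta=\beta/2M\le\frac12$. Hölder's inequality, (23) and (24) give

$$\|e^X\delta\|\le\|\delta\|^{1-\vartheta}\|e^{2MU}\delta\|^\vartheta\le C\beta\,\Omega^{-1/4},$$

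where we used that $\beta^{-\beta/2M}$ is bounded. By Jensen's inequality and (13), $\|e^X\psi\|\ge c$. So the angle between $\Psi$ and $e^X\psi$ is $O(\beta\Omega^{-1/4})$.

### The Gaussian crossover

Let $U_0=U-\langle\psi,U\psi\rangle$ and $Z(\ell)=\langle\psi,e^{\ell U_0}\psi\rangle\ge1$, for $|\ell|\le2M$. The fidelity between $e^X\psi$ and $\psi$ is $F_1=Z(\beta)^2/Z(2\beta)$. We compute $Z$ by an integration by parts, in the manner of Stein's method.

Let $h^\sharp=R^{-1/2}h$ and $U^\sharp=Y_{h^\sharp}/\sqrt\Omega$. By (19), $U_0\psi=\hat KU^\sharp\psi+O(\Omega^{-1/2})$. By (24), $\|(e^{\ell U_0}-1)\psi\|\le C|\ell|$. Hence

$$Z'(\ell)=\langle U_0\psi,(e^{\ell U_0}-1)\psi\rangle=\langle U^\sharp\psi,\hat Ke^{\ell U_0}\psi\rangle+O(|\ell|\Omega^{-1/2}).$$

Put $\phi=e^{\ell U_0/2}\psi$. By (12) for $\psi$, the last scalar product is

$$\frac1\Omega\sum_{\rm edges}\phi_S\phi_{S'}\,\nabla U^\sharp\;2\sinh\frac{\ell\nabla U}2=\frac\ell\Omega\big\langle\phi,\big(T(hh^\sharp,1)-T(h,h^\sharp)\big)\phi\big\rangle+O(|\ell|/\Omega).$$

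We have $\|\phi\|^2=Z(\ell)$, $\|\phi\|_+\le C$ and $\overline h=0$. Eqs. (13) and (14) therefore give

$$Z'(\ell)=\ell\,\Delta^2\,\overline{hh^\sharp}\,Z(\ell)+O(|\ell|\Omega^{-1/2}).$$

At $s=1$ the coefficient is $\Delta^2\overline{hh^\sharp}=4\Delta^2\,\overline{\xi^\perp R^{-5/2}\xi^\perp}=\chi$. Integrating,

$$\ln Z(\ell)=\tfrac12\chi\ell^2+O(\ell^2\Omega^{-1/2}),\qquad-\ln F_1=\beta^2\big(\chi+O(\Omega^{-1/2})\big).$$

The angles that $\Psi$ and $e^X\psi$ make with $\psi$ are both $O(\beta)$, and they differ by $O(\beta\Omega^{-1/4})$. So $|F-F_1|\le C\beta^2\Omega^{-1/4}$. Since $F_1\ge c$, this proves (9). ∎

## VI) Equally spaced levels

The standard model of a metallic grain has $\varepsilon_j=jd$, $N=\Omega/2$ and $G=gd$. Let $\Omega\to\infty$ with $g$ and the bandwidth $\Omega d$ fixed. The gap tends to $\Delta=\Omega d/(2\sinh(1/g))$, so (7) holds.

Eq. (9) involves the spectral measure of $\Xi$ in the vector $\xi^\perp$. By the Schur complement formula, its Stieltjes transform is

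$$\overline{\xi^\perp(\Xi-\omega)^{-1}\xi^\perp}=\overline\xi-\omega-\frac1{\mathcal G(\omega)},\qquad\mathcal G(\omega)=\overline{(\xi-\omega)^{-1}}.$$

In the limit, the weights of the average become $g\,d\xi/2E$ on the band. At $\omega=\Delta\sinh y+i0$ with $|y|<1/g$, an elementary integration gives

$$\mathcal G=\frac{g\,(i\pi-L_g(y))}{2\Delta\cosh y},\qquad L_g(y)=\ln\frac{\sinh(1/g+y)}{\sinh(1/g-y)}.$$

The function $\mathcal G$ has no real zeros, and it diverges at the band edges. The limiting measure is therefore supported on the band, with density $2\Delta\cosh y/[g(\pi^2+L_g^2)]$. Substituting in (9), we obtain, uniformly for $0<k+2\le M\sqrt\Omega$,

$$-\ln F=(k+2)^2\,\frac d\Delta\,\big(J(g)+o(1)\big),\qquad J(g)=\frac14\int_{-1/g}^{1/g}\frac{dy}{\cosh^3y\,\big(\pi^2+L_g(y)^2\big)}. \tag{25}$$

For large $g$ one finds $J\simeq1/(24g)$, so that $-\ln F\simeq(k+2)^2/(12g^2\Omega)$. This agrees with first order perturbation theory for (10) around $s=0$.

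For $g\to0$ we have $L_g(y)\to2y$. The Fourier transform of $\cosh^{-3}y$ is $\frac\pi2(1+p^2)/\cosh(\pi p/2)$, and Parseval's formula gives

$$J(0)=\frac14\int_0^\infty\frac{1+p^2}{2(e^{\pi p}+1)}\,dp=\frac{\ln2}{8\pi}+\frac{3\zeta(3)}{16\pi^3}\simeq0.0348.$$

The accuracy of the CFT wave function is thus set by $d/\Delta$. This is the ratio in Anderson's criterion for superconductivity in a small grain [20].

## VII) Conclusions and Prospects

We have shown that the Coulomb gas wave function of the perturbed WZW model reproduces Richardson's ground state without the limit $k\to-2$. In a large superconductor any level with $k+2=o(\sqrt\Omega)$ will do. At $k\sim\sqrt\Omega$ the fidelity decays as a Gaussian, whose width is fixed by the collective modes of the BCS state.

Several questions remain open. We have not treated excited states, which require other contours, nor levels $k\gg\sqrt\Omega$. Our constants depend on $\Lambda$, so in (25) the limit $g\to0$ is taken after $\Omega\to\infty$, and ultrasmall grains with $\Delta\sim d$ are not covered. If this wave function has a bulk regime different from the BCS state, it must occur at levels that grow with the system. Eq. (10) suggests looking at $k$ of order $\Omega$.
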